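\documentclass[reprint,amsmath,amssymb,aps,pre,nofootinbib]{revtex4-2}

\usepackage{bm}
\usepackage{amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\one}{\bm 1}
\newcommand{\trans}{\mathsf T}
\newcommand{\En}{\mathcal E}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title{Short proofs for phase memory and slow relaxation in synchronized networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Maiale recently proved an a posteriori error bound for the weights with which a
phase-locked network remembers a kick, and a sharp relaxation law for a Sakaguchi chain.
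We give shorter, self-contained proofs of both theorems.
Written in logarithmic variables, stationarity gives the error bound through the
arithmetic--geometric mean inequality. All smallness conditions disappear, and the
cubic constant is halved.
On the chain, the spectral bounds follow from summing increments along the path,
without parity sectors, interlacing or hitting times.
The prefactor $8\alpha^4(1+O(\alpha^2))$ at small phase lag $\alpha$ follows from a
telescoping sum, without a continuum limit.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Does a nearly balanced guess for the memory of a network have to be nearly correct?
For two oscillators the answer is immediate. If the guess makes the two opposing
probability fluxes differ by a factor $e^h$, its logarithmic error is $\abs h$.
The net flux, divided by the geometric mean of the two fluxes, has magnitude
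$2\sinh(\abs h/2)\ge\abs h$. The imbalance therefore bounds the error, however poor
the guess. We show that the same elementary mechanism works on every graph.

The memory in question is the left null vector $w$ of the Jacobian at a locked
state. Its entries convert weak local kicks into lasting collective
shifts~\cite{Kori2009}, and for positive rates they are the equilibrium probabilities
of a random walk~\cite{TonjesBlasius2009b}. Maiale~\cite{Maiale2026} proved one theorem
on the accuracy with which $\ln w$ can be predicted (Theorem~1 there) and one on the time
needed to reach the lasting shift on a chain (Theorem~3 there, the soft sink). The first
is related to perturbation theory for stationary
distributions~\cite{Schweitzer1968,OCinneide1993}. The second continues work on
locked chains and competing
pacemakers~\cite{KopellErmentrout1986,RenErmentrout1998,TonjesBlasius2009a}.
We know of no proofs of either theorem other than the original ones.

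We prove the first theorem in a stronger form and the second with exactly the original
constants. For the first, we use the logarithmic error itself as the unknown, which
removes the terms that previously had to be absorbed. For the second, we estimate
Rayleigh quotients directly and observe that the series for the prefactor telescopes.
No result of Ref.~\cite{Maiale2026} is assumed.

Section~\ref{sec:setup} recalls the model. Sections~\ref{sec:bound}
and~\ref{sec:chain} state the two theorems and compare the arguments with earlier ones,
and Sec.~\ref{sec:outlook} lists consequences. Appendices~\ref{a:bound}
and~\ref{a:chain} contain the complete proofs and can be read independently.

\section{Phase memory and electrical networks}\label{sec:setup}

Let $N\ge2$ oscillators occupy the nodes of a connected undirected graph and obey
\[
  \dot\theta_i=\omega_i+\sum_ja_{ij}\Gamma(\theta_j-\theta_i).
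\]
At a locked state $\theta^*+\Omega t\one$ the Jacobian is
\[
  J=W-\diag(W\one),\qquad W_{ij}=a_{ij}\Gamma'(\theta^*_j-\theta^*_i).
\]
The state is \emph{positive} if $W_{ij}>0$ for both orientations of every edge. Then $J$
generates an irreducible Markov chain. By the Perron--Frobenius theorem the state is
linearly stable up to a common phase, and exactly one probability vector $w>0$ satisfies
$w^\trans J=0$. All states below are positive.

\paragraph*{Energy and resistance.}
Give the edges $e=\{i,j\}$ conductances $c_e>0$, and let $L$ be their Laplacian, with
pseudoinverse $L^+$. For $x\in\R^N$ and $y\perp\one$ put
\[
  \En(x)=x^\trans Lx=\sum_ec_e(x_i-x_j)^2,\quad \norm y_*^2=y^\trans L^+y .
\]
With $\bm e_k$ the coordinate vectors, the effective resistance between $k$ and $l$ is
$\norm{\bm e_k-\bm e_l}_*^2$~\cite{LyonsPeres2016}. Let $R$ be the largest one. On a path,
$R=\sum_e1/c_e$. The Cauchy--Schwarz inequality gives
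\begin{equation}\label{eq:CS}
  y^\trans x\le\norm y_*\,\En(x)^{1/2},\qquad (\osc x)^2\le R\,\En(x),
\end{equation}
where $\osc x=\max_ix_i-\min_ix_i$. The second inequality follows from the first with
$y=\bm e_k-\bm e_l$.

\section{Entropy balance and an unconditional error bound}\label{sec:bound}

A guess $\Phi\in\R^N$ for $\ln w$ defines the fluxes $q_{ij}=e^{\Phi_i}W_{ij}$. On each
edge write
\[
  c_{ij}=\sqrt{q_{ij}q_{ji}},\qquad h_{ij}=\ln(q_{ij}/q_{ji}),
\]
so that $q_{ij}=c_{ij}e^{h_{ij}/2}$. This is the mobility--force parametrization of
Ref.~\cite{KaiserJackZimmer2018}, up to a factor of two in $c$. The stationarity residual
$g^\trans=(e^\Phi)^\trans J$ has entries
\begin{equation}\label{eq:g}
  g_j=\sum_{i\sim j}(q_{ij}-q_{ji})=\sum_{i\sim j}2c_{ij}\sinh(h_{ij}/2),
\end{equation}
which sum to zero. Form $L$ and $R$ from these conductances, and set
$\eta=\max_e\abs{h_e}$ and $Q=R\sum_ec_e$. Foster's identity
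$\sum_ec_e\norm{\bm e_i-\bm e_j}_*^2=\operatorname{tr}LL^+=N-1$ shows that $Q\ge N-1$.

\begin{theorem}[Unconditional error bound]\label{thm:bound}
Let $\Phi$ be arbitrary and $b=\sqrt R\,\norm g_*$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The guess satisfies $\osc(\ln w-\Phi)\le b$.
\item The corrected guess satisfies
\[
  \osc(\ln w-\Phi-L^+g)\le b\bigl(\sqrt Q\sinh(\eta/2)+b/2\bigr).
\]
\item If $\sum_{i\sim j}c_{ij}h_{ij}=0$ for every $j$, then
\[
  b\le\varepsilon\sqrt Q,\qquad \varepsilon=\tfrac1{24}\cosh(\eta/2)\,\eta^3,
\]
and the error in \textup{(b)} is at most $\varepsilon Q\,(\sinh(\eta/2)+\varepsilon/2)$.
\end{enumerate}
\end{theorem}

\paragraph*{Recovering the original theorem.}
Parts (a) and (b) of Ref.~\cite[Thm.~1]{Maiale2026} assume
$\vartheta=\frac12R\norm g_1<1$ and $\mathcal B=b/(1-\vartheta)<1$. Their bounds are
\[
  -\ln(1-\mathcal B)\quad\text{and}\quad
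  \mathcal B\Bigl(\sqrt Q\,\eta e^{\eta/2}+\frac{\mathcal B}{1-\mathcal B}\Bigr).
\]
Both are at least as large as ours, because $b\le\mathcal B\le-\ln(1-\mathcal B)$ and
$\sinh(\eta/2)\le\eta e^{\eta/2}$. Part (c) there assumes $\varepsilon Q\le\frac14$ and gives
the error $2\varepsilon\sqrt Q$, with $O(Q\eta^4)$ after correction. That assumption implies
$\eta^3\le6$, so our corrected error is $O(Q\eta^4)$ with an absolute constant.

\paragraph*{The role of the logarithm.}
The original proof solves for the relative error $we^{-\Phi}$. It splits the resulting
operator into symmetric and skew parts, compares two Laplacians, absorbs a quadratic term
and finally takes logarithms. The last two operations require $\vartheta<1$ and
$\mathcal B<1$. We replace this sequence by one exact inequality for $\phi=\ln w-\Phi$,
\begin{equation}\label{eq:key}
  \En(\phi)\le g^\trans\phi
\end{equation}
(see Appendix~\ref{a:bound}). Part (a) is then two applications of Eq.~\eqref{eq:CS}.

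For normalized $e^\Phi$, the right side of Eq.~\eqref{eq:key} is the decay rate of the
relative entropy with respect to $w$, also called the nonadiabatic entropy
production~\cite{EspositoVandenBroeck2010,KaiserJackZimmer2018}. Its representation as a
sum of nonnegative terms is classical. The exponential sum behind it also appears in the
variational formulas of Refs.~\cite{DonskerVaradhan1975,Kolchinsky2022}. We add the
observation that the two terms belonging to an edge together dominate the energy of that
edge.

\section{The central bottleneck and slow relaxation}\label{sec:chain}

Now take a free chain of $N=2n$ identical oscillators with edge weight $a>0$ and
Sakaguchi coupling $\Gamma(x)=\sin(x-\alpha)$~\cite{Sakaguchi1986}, where $0<\alpha<\pi/4$.
A state is \emph{symmetric} if $\theta^*_i=\theta^*_{N+1-i}$.

\paragraph*{The center orbit.}
Put $r=\cos2\alpha$ and
\begin{align*}
  G(u)&=\sin2\alpha-\sin(2\alpha-u),\qquad T=\arcsin G,\\
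  \rho(u)&=\frac{\cos(2\alpha-u)}{\cos u}=r\,(1+\tan2\alpha\tan u).
\end{align*}
As in Ref.~\cite{Maiale2026}, the orbit $u^*_0=\alpha$, $u^*_{m+1}=T(u^*_m)$ defines
\begin{gather}
  \Pi_m=\prod_{j=1}^m\rho(u^*_j),\qquad P=\lim_{m\to\infty}\frac{r^m}{\Pi_m},\notag\\
  A(\alpha)=\frac{2rP}{1-r}\Bigl[\sec\alpha+2\sum_{m\ge1}\Pi_m\sec(2\alpha-u^*_m)\Bigr].
  \label{eq:A}
\end{gather}
For a positive state, let $c_k=w_kW_{k,k+1}$ and
\begin{gather*}
  R_N=\sum_{k<N}\frac1{c_k},\qquad h_N(i)=\frac1{R_N}\sum_{k<i}\frac1{c_k},\\
  V_N=\sum_iw_i\bigl(1-2h_N(i)\bigr)^2 .
\end{gather*}

\begin{theorem}[Soft sink~\cite{Maiale2026}]\label{thm:sink}
We have $0<P\le1$, and the series \eqref{eq:A} converges. For each even $N$ the chain
has a unique symmetric positive locked state, up to a common phase. Its Jacobian has real
eigenvalues $0=\lambda_1>\lambda_2\ge\lambda_3\ge\cdots$, with the following properties.
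\begin{enumerate}[label=\textup{(\roman*)}]
\item The eigenvector of $\lambda_2$ is antisymmetric, and
\begin{gather*}
  \frac4{R_N}\le\abs{\lambda_2}\le\frac4{R_NV_N},\\
  0\le1-V_N\le\frac{4n(n-1)}{aR_N\cos\alpha}\le\frac{2n(n-1)r^{n-1}}P .
\end{gather*}
\item If $N\ge4$, then $\abs{\lambda_3}\ge aP\cos\alpha\,(1-\sqrt r)^2$.
\item As $N\to\infty$ with $\alpha$ fixed, $ar^nR_N\to A(\alpha)$ and
\[
  \lambda_2=-aC(\alpha)\,r^{N/2}(1+o(1)),\qquad C=4/A .
\]
\item As $\alpha\to0$, $P=\frac14+O(\alpha^2)$ and $C(\alpha)=8\alpha^4(1+O(\alpha^2))$.
\end{enumerate}
\end{theorem}

\paragraph*{The spectrum.}
The original proof splits the spectrum into parity sectors and orders them by rank-one
interlacing. It treats the odd sector by hitting times, in the spirit of
Ref.~\cite{BEGK2002}, and the even sector by comparison with a uniform chain. We work on
the whole chain instead (see Appendix~\ref{a:chain}). The bound $\abs{\lambda_2}\ge4/R_N$ is
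Eq.~\eqref{eq:CS} combined with Popoviciu's inequality $\Var x\le(\osc x)^2/4$.
Antisymmetry follows from the known monotonicity of the slowest
mode~\cite{Miclo2009,ChenSaloffCoste2013}, whose short proof we include. For $\lambda_3$
we pin both ends and sum increments toward the center, a simple case of a discrete Hardy
inequality~\cite{Miclo1999}.

\paragraph*{The prefactor.}
Part (iv) was originally obtained by rewriting $A$ through derivatives of the iterates of
$T$, viewing $T$ as an Euler step for the logistic equation, proving a weighted global
error estimate and evaluating Riemann sums. None of these steps is needed. Uniformly in $m$,
\[
  \Pi_m=\alpha^{-3}(u^*_m-u^*_{m+1})\,(1+O(\alpha^2)),
\]
so the series \eqref{eq:A} telescopes to the required accuracy.

We retain from Ref.~\cite{Maiale2026} the lag recursion, the test function $1-2h_N$ with
its variance estimate, and the use of dominated convergence in (iii). Truncating the
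recursion is also a device from that paper, used there for general couplings. With it,
the existence proof needs no derivative with respect to the shooting parameter and no
lower bound on the frequency shift.

\section{Consequences and open questions}\label{sec:outlook}

Theorem~\ref{thm:bound} gives a finite bound for every candidate on every graph. This
includes the strongly localized states in which the smallness tests of
Ref.~\cite{Maiale2026} failed. The bound may be large there, and we have not evaluated it
numerically. Its constant cannot be improved: for two nodes the error is $\abs h$ and
$b=2\sinh(\abs h/2)$, and their ratio tends to one as $h\to0$. The proof uses only
positivity of the rates, so it also covers asymmetric weights $a_{ij}\ne a_{ji}$.

\paragraph*{Open questions.}
Our chain argument concerns even Sakaguchi chains, as does the theorem it reproves.
For general couplings, Ref.~\cite{Maiale2026} derives a weak-skin prefactor only formally.
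Under which conditions on $\Gamma$ does the telescoping argument make that formula rigorous?

\appendix

\section{The logarithmic error}\label{a:bound}

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
Let $\phi=\ln w-\Phi$ and $d_{ij}=\phi_i-\phi_j$. Sums over $i$ run over the neighbors of $j$.

(a) Dividing the $j$th equation of $w^\trans J=0$ by $e^{\phi_j}$ gives
$\sum_iq_{ij}e^{d_{ij}}=\sum_iq_{ji}$. By Eq.~\eqref{eq:g} this reads
\begin{equation}\label{a:eq:balance}
\begin{gathered}
  g_j+\sum_iq_{ij}d_{ij}+s_j=0,\\
  s_j:=\sum_iq_{ij}\bigl(e^{d_{ij}}-1-d_{ij}\bigr)\ge0 .
\end{gathered}
\end{equation}
Sum over $j$. Since $\sum_jg_j=0$ and $\sum_{i,j}q_{ij}d_{ij}=-g^\trans\phi$, we obtain
$\sum_js_j=g^\trans\phi$. By Taylor's formula, an edge with $d=d_{ij}$ contributes to
$\sum_js_j$ the amount
\[
  d^2\int_0^1(1-t)\bigl(q_{ij}e^{td}+q_{ji}e^{-td}\bigr)\,dt\ \ge\ c_{ij}d^2,
\]
because the bracket is at least $2\sqrt{q_{ij}q_{ji}}=2c_{ij}$. This proves
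Eq.~\eqref{eq:key}. Combining it with $g^\trans\phi\le\norm g_*\En(\phi)^{1/2}$ yields
\begin{equation}\label{a:eq:energy}
  \En(\phi)\le\sum_js_j=g^\trans\phi\le\norm g_*^2 .
\end{equation}
Equation~\eqref{eq:CS} now gives $\osc\phi\le b$.

(b) Let $\chi=\phi-L^+g$. Equation~\eqref{a:eq:balance} gives
\[
  (L\chi)_j=(L\phi-g)_j=\sum_i(q_{ij}-c_{ij})\,d_{ij}+s_j .
\]
On each edge $\abs{q_{ij}-c_{ij}}+\abs{q_{ji}-c_{ij}}\le2c_{ij}\sinh(\eta/2)$. By
Cauchy--Schwarz and Eq.~\eqref{a:eq:energy},
\[
  \norm{L\chi}_1\le2\sinh(\eta/2)\Bigl(\sum_ec_e\Bigr)^{1/2}\norm g_*+\norm g_*^2 .
\]
For any nodes $k,l$, the vector $z=L^+(\bm e_k-\bm e_l)$ has $\En(z)\le R$, so
$\osc z\le R$ by Eq.~\eqref{eq:CS}. As $L\chi\perp\one$, we may center $z$ at its midrange
and obtain
\[
  \chi_k-\chi_l=z^\trans L\chi\le\tfrac12R\,\norm{L\chi}_1 .
\]
The last two displays prove (b).

(c) The hypothesis turns Eq.~\eqref{eq:g} into $g_j=\sum_ic_{ij}\tau_{ij}$, where
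$\tau_{ij}=2\sinh(h_{ij}/2)-h_{ij}$ is antisymmetric. Taylor's formula gives
$\abs{\tau_{ij}}\le\varepsilon$. For $z=L^+g$ we have $\En(z)=\norm g_*^2$, so
\[
  \norm g_*^2=\sum_ec_{ij}\tau_{ij}(z_j-z_i)
  \le\varepsilon\Bigl(\sum_ec_e\Bigr)^{1/2}\norm g_* .
\]
Thus $b\le\varepsilon\sqrt Q$. Substitution in (b) gives the last claim.
\end{proof}

\section{The symmetric lock and its spectrum}\label{a:chain}

\begin{proof}[Proof of Theorem~\ref{thm:sink}]
Rescale time so that $a=1$.

\emph{Step 1: the center orbit.}
On $[0,\alpha]$ the function $G$ is increasing and convex, with $G(0)=0$ and
$G(\alpha)=(2\cos\alpha-1)\sin\alpha<\sin\alpha$. Hence $T$ is increasing and convex, with
$T(0)=0$ and $T(\alpha)<\alpha$. It follows that $0<T(u)\le uT(\alpha)/\alpha$ on
$(0,\alpha]$, so $u^*_m$ decreases geometrically to zero. The function $\rho$ increases from
$\rho(0)=r$ to $\rho(\alpha)=1$, and $\rho(u)/r=1+O(u)$. Therefore $0<P\le1$ and
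$\Pi_m\le r^m/P$, and the series \eqref{eq:A} converges.

\emph{Step 2: the locked state.}
For a symmetric state let $u_m=\theta^*_{k+1}-\theta^*_k+\alpha$, where $k=n-m$ and
$0\le m<n$. The rates of this edge are
\[
  W_{k,k+1}=\cos(2\alpha-u_m),\qquad W_{k+1,k}=\cos u_m .
\]
They are positive exactly when $u_m\in I=(2\alpha-\frac\pi2,\frac\pi2)$ modulo $2\pi$.
With $\delta=\Omega-\omega+\sin2\alpha$, the locking equations are
\begin{equation}\label{a:eq:lock}
  \sin u_{m+1}=G(u_m)-\delta,\qquad u_0=\alpha,\quad u_n=0,
\end{equation}
for $0\le m<n$. The value $u_n=0$ accounts for the missing neighbor of node $1$. Both
$\sin$ and $G$ are strictly increasing on $I$. Thus $\delta$ determines the sequence, and a
larger $\delta$ gives a strictly smaller $u_n$. This proves uniqueness.

For existence, let $\delta\in[0,1]$ and iterate
$u_{m+1}=\arcsin\max\{G(u_m)-\delta,0\}$ from $u_0=\alpha$. The iterates are continuous in
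$\delta$ and satisfy $0\le u_m\le u^*_m$. The function $G(u_{n-1})-\delta$ is positive at
$\delta=0$ and negative at $\delta=1$, so it vanishes at some $\delta>0$. There
$u_{n-1}>0$. Since zero is absorbing, no earlier iterate was truncated, and
Eq.~\eqref{a:eq:lock} holds with all $u_m\in[0,\alpha]\subset I$. Moreover
$\delta\le G(u^*_{n-1})\to0$ as $n\to\infty$, so $u_m\to u^*_m$ for each fixed $m$.

\emph{Step 3: the weights.}
A path carries no stationary current, so $c_k=w_kW_{k,k+1}=w_{k+1}W_{k+1,k}$. Hence
$w_{k+1}/w_k=\rho(u_{n-k})$ and $c_k\ge w_{k+1}\cos\alpha$ for $k<n$, while
$c_n=w_n\cos\alpha$. Using $\rho(u_m)\le\rho(u^*_m)\le1$ and the definition of $P$, we get
\begin{equation}\label{a:eq:weights}
  w_i/w_k\le\min\{1,\ r^{i-k}/P\}\qquad(k\le i\le n).
\end{equation}
Detailed balance also makes $-J$ self-adjoint on $\ell^2(w)$, with quadratic form
$\En(x)=\sum_kc_k(x_{k+1}-x_k)^2$. The spectrum is therefore real, and
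\begin{gather*}
  \abs{\lambda_2}=\min_{x\text{ nonconstant}}\frac{\En(x)}{\Var x},\\
  \Var x=\sum_{i<j}w_iw_j(x_i-x_j)^2 .
\end{gather*}
The reflection $i\mapsto N+1-i$ commutes with $J$, preserves $w$ and maps $h_N$ to $1-h_N$.

\emph{Step 4: the slow mode.}
By Eq.~\eqref{eq:CS},
\[
  \Var x\le\tfrac14(\osc x)^2\le\tfrac14R_N\,\En(x).
\]
The vector $1-2h_N$ has mean zero, variance $V_N$ and energy $4/R_N$. These two facts give
the bounds on $\abs{\lambda_2}$.

Every eigenvector $x$ of $\lambda_2$ is monotone. Otherwise, replacing its increments by
their absolute values would preserve $\En$ and strictly increase the variance. The sum of
$x$ and its reflection solves the same eigenvalue equation. It is thus monotone and
symmetric, hence constant, and hence zero because $\lambda_2\ne0$. So $x$ is antisymmetric.

Next, $1-V_N=4\sum_iw_ih_N(i)(1-h_N(i))\ge0$. By symmetry and Step 3,
\[
  1-V_N\le\frac8{R_N}\sum_{k<i\le n}\frac{w_i}{c_k}\le\frac{4n(n-1)}{R_N\cos\alpha}.
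\]
Finally $1/R_N\le c_n=w_n\cos\alpha$, and $w_n\le r^{n-1}/(2P)$ by
Eq.~\eqref{a:eq:weights} and $w_1\le\frac12$. This proves (i).

\emph{Step 5: the faster modes.}
The span of the first three eigenvectors contains a vector $x\ne0$ with $x_1=x_N=0$. It
satisfies $\En(x)\le\abs{\lambda_3}\sum_iw_ix_i^2$. Put $y_k=\sqrt{c_k}\,\abs{x_{k+1}-x_k}$.
For $i\le n$, summing increments from node $1$ and using Step 3 gives
\[
  \sqrt{w_i}\,\abs{x_i}\le\sum_{k<i}\sqrt{\frac{w_i}{c_k}}\,y_k
  \le\sum_{k<i}\frac{r^{(i-k-1)/2}}{\sqrt{P\cos\alpha}}\,y_k .
\]
Convolution with $(r^{m/2})_{m\ge0}$ has norm at most $(1-\sqrt r)^{-1}$ on $\ell^2$.
Therefore
\[
  P\cos\alpha\,(1-\sqrt r)^2\sum_{i\le n}w_ix_i^2\le\sum_{k<n}y_k^2 .
\]
Adding the reflected inequality proves (ii).

\emph{Step 6: long chains.}
As $n\to\infty$,
\begin{align*}
  \frac1{w_1}&=2\sum_{i\le n}\frac{w_i}{w_1}\longrightarrow\frac2{1-r},\\
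  \frac{r^nw_1}{w_n}&=r\prod_{j=1}^{n-1}\frac r{\rho(u_j)}\longrightarrow rP,\\
  w_nR_N&=\sec\alpha+2\sum_{m=1}^{n-1}\sec(2\alpha-u_m)\prod_{j=1}^m\rho(u_j),
\end{align*}
and the last expression tends to the bracket in Eq.~\eqref{eq:A}. Termwise convergence
comes from $u_{n-k}\le u^*_{n-k}\to0$ at fixed $k$ in the first line, and from
$u_j\to u^*_j$ at fixed $j$ in the others. The terms of the two sums are dominated by
$r^{i-1}/P$ and $r^{m-1}/P$. In the product,
$0\le\ln(\rho(u_j)/r)\le\ln(\rho(u^*_j)/r)$, which is summable. Multiplying the three
limits gives $r^nR_N\to A$. Since $V_N\to1$ by (i), part (iii) follows.

\emph{Step 7: small phase lag.}
From now on $u_m$ denotes $u^*_m$, and $v_m=2\alpha-u_m\in[\alpha,2\alpha]$. Write
$X\simeq Y$ if $X=Y(1+O(\alpha^2))$ with an absolute constant. This relation is preserved
by sums and integrals of positive terms, of any length.

Differentiating $\sin T=G$ on $(0,\alpha]$ gives $T'\cos T=\cos(2\alpha-u)$. Hence
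$T'(0)=r$, $T'\simeq1$ and $T(u)\simeq u$. Differentiating again,
\[
  T''\cos T=\sin(2\alpha-u)+(T')^2\sin T\simeq2\alpha .
\]
Thus $T(u)-ru\simeq\alpha u^2$. Together with $1-r\simeq2\alpha^2$, this gives
\begin{equation}\label{a:eq:step}
  u_{j+1}-ru_j\simeq\alpha u_j^2,\qquad u_j-u_{j+1}\simeq\alpha u_jv_j .
\end{equation}
Also $\rho(u_j)/r-1=\tan2\alpha\tan u_j\simeq2\alpha u_j$. Since $\ln(1+t)\simeq t$ for
$0<t=O(\alpha^2)$, the three quantities
\[
  \ln\frac{u_{j+1}}{ru_j},\qquad \ln\frac{v_{j+1}}{v_j},\qquad
  \frac12\ln\frac{\rho(u_j)}r
\]
are all $\simeq\alpha u_j$. Sum them over $0\le j<m$, recalling that $\rho(u_0)=1$:
\[
  \ln\frac{u_m}{\alpha r^m}\simeq\ln\frac{v_m}\alpha\simeq\frac12\ln\frac{\Pi_{m-1}}{r^m}.
\]
The middle expression is at most $\ln2$, so the three differ by $O(\alpha^2)$ uniformly
in $m\ge1$. Exponentiate, and use $\Pi_m\simeq\Pi_{m-1}$ and Eq.~\eqref{a:eq:step}. The
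result is $u_m\simeq r^mv_m$ and
\[
  \Pi_m\simeq\frac{r^mv_m^2}{\alpha^2}\simeq\frac{u_mv_m}{\alpha^2}
  \simeq\frac{u_m-u_{m+1}}{\alpha^3}.
\]
As $v_m\to2\alpha$, the first relation gives $P\simeq\frac14$. The last one telescopes to
$\sum_{m\ge1}\Pi_m\simeq u_1/\alpha^3\simeq\alpha^{-2}$. Every secant in Eq.~\eqref{eq:A} is
$\simeq1$, so
\[
  A\simeq\frac{1/2}{2\alpha^2}\cdot\frac2{\alpha^2}=\frac1{2\alpha^4},\qquad
  C\simeq8\alpha^4 .
\]
This proves (iv).
\end{proof}

\begin{remark}
Solving $u^*_m\simeq r^m(2\alpha-u^*_m)$ gives
$u^*_m\simeq\alpha\,[1-\tanh(m/2\xi)]$, where $\xi=-1/\ln r$ is the skin length. The kink
profile, on which the original proof of (iv) rests, is here a by-product.
\end{remark}

\end{document}
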